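\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\half}{\frac12}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Zcal}{\mathcal Z}
\newcommand{\bm}{\mathbf m}
\newcommand{\ch}[2]{\left[\begin{smallmatrix}#1\\ #2\end{smallmatrix}\right]}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\begin{document}
\title{Partition and Correlation Functions for Twisted Free Fermions on Sewn Riemann Surfaces of Any Genus}
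\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the rank $2N$ free fermion vertex operator superalgebra on a Riemann surface obtained from any compact surface by sewing any number of handles. The theory is twisted by an arbitrary flat $\GL_N(\C)$ bundle, so the twisting automorphisms need not commute or be unitary, and zero modes are allowed. We prove that the sums defining the partition and correlation functions converge absolutely on the whole sewing domain. The partition function is an infinite determinant which vanishes exactly when the sewn bundle has a holomorphic section. Elsewhere, the normalized correlation functions are determinants of Szeg\H{o} kernels. For $N=1$ we obtain a Jacobi triple product identity for Riemann theta series of every genus with arbitrary complex characteristics, and a transformation law for the full symplectic group.
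\end{abstract}

\section{Introduction}
The partition function of a Vertex Operator Algebra (VOA) on a surface of higher genus can be defined by sewing: one sums correlation functions on a simpler surface over the states that pass through each new handle. Mason and Tuite did this at genus two for Heisenberg and lattice VOAs \cite{MT1,MT2}. Tuite and Zuevsky treated the rank two free fermion Vertex Operator Superalgebra (VOSA) on two tori sewn together \cite{TZ2} and on a torus with one handle attached \cite{TZ3}. The latter paper is our starting point. It twists the theory by four commuting unitary automorphisms, with exponent $\kappa\in(-\half,\half)$ around the handle. Its main theorem expresses the partition function as a multiple of a determinant $\det(I-T)$. From this the authors derive a genus two triple product identity and invariance under a subgroup of $\Sp(4,\Z)$.

Several extensions are known. Tuite \cite{T} computed the Heisenberg intertwiner correlation functions for a sphere with $g$ handles, the Schottky scheme. This gives the bosonic form of the answer for commuting twists in that scheme; see also \cite{TW}. Product formulas for theta functions in Schottky parameters appear in string theory \cite{DV,RS} and are pointed out in \cite{McT}. Recently Zuevsky \cite{Z} constructed Szeg\H{o} kernels for $2^g$ spin structures on Schottky surfaces, under a convergence condition on the group. He leaves open the other spin structures, zero modes, and the link with sewn correlation functions. Non-commuting twists arise for isomonodromic tau functions, where Fredholm determinants with free fermion minor expansions are known for generic monodromy on punctured spheres \cite{GL} and tori \cite{DDG}. Gui's convergence theorem \cite{G} holds in all genera, for untwisted modules of $C_2$-cofinite VOAs. The relation between free fermions and determinant lines goes back to \cite{KNTY,Se} and is developed in \cite{AU,Te}.

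In this paper we prove the determinant formula with no restriction on the genus, the sewing scheme, the rank or the monodromy. The base surface may be disconnected, and its Szeg\H{o} kernel need not exist. We also determine exactly when the partition function and the correlation functions vanish. As in \cite{TZ3,GL}, the determinant comes from an expansion in principal minors. We border the matrix with the zero modes and identify its kernel with the sections of the sewn bundle. The triple product identity is proved for $N=1$ and a connected base of any genus. We do not claim a theta series formula for non-commuting twists.

Section~\ref{sec:geom} constructs the matrix $T$ and the Szeg\H{o} kernel of the sewn surface. Section~\ref{sec:vosa} describes the VOSA, its twisted modules and the sum over states. Section~\ref{sec:base} determines the correlation functions on the base surface. Section~\ref{sec:main} contains the main results: the determinant formula in Theorem~\ref{thm:Z}, the generating form in Theorem~\ref{thm:G}, the triple product identity in Theorem~\ref{thm:triple}, and modularity in Corollary~\ref{cor:mod}. Two supporting proofs are given in the Appendix.

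\section{The Szeg\H{o} Kernel on a Sewn Surface}\label{sec:geom}
\subsection{Sewing Surfaces and Bundles}
Let $X$ be a compact Riemann surface, possibly disconnected, and let $\Ical=\{\pm1,\ldots,\pm r\}$. Fix points $p_a$ for $a\in\Ical$, at least one on each component. Fix coordinates $z_a$ centred at $p_a$ which map disjoint neighbourhoods onto discs of radius greater than $1$. Put $\Delta_a=\{|z_a|\le1\}$ and $X^\circ=X\setminus\bigcup_a\Delta_a$. For $a>0$ choose $0<|\lambda_a|<1$, and set
\[
\lambda_{-a}=-\lambda_a,\qquad \rho_{\pm a}=-\lambda_a^2 .
\]
We delete the discs $|z_a|<|\rho_a|$ and identify the annuli $|\rho_a|\le|z_{\pm a}|\le1$ by $z_az_{-a}=\rho_a$. This gives a compact surface $\Sigma\supset X^\circ$. Any sewing along disjoint coordinate discs of radii $r_a$ with $|\rho_a|<r_ar_{-a}$ takes this form after rescaling.

Let $F$ be a holomorphic bundle of rank $N$ on $X$ with $\chi(F)=0$. Put $F^\vee=\mathcal K_X\otimes F^*$, where $\mathcal K_X$ is the canonical bundle. We fix a frame near each $\Delta_a$, in which sections of $F$ are column vectors $\sigma_a(z_a)dz_a^{1/2}$ and sections of $F^\vee$ are row vectors. Given $A_a\in\GL_N(\C)$ with $A_{-a}=A_a^{-1}$, we define a bundle $F_\Sigma$ on $\Sigma$ by
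\begin{equation}\label{glue}
\sigma_a(z)=\lambda_az^{-1}A_a\,\sigma_{-a}(\rho_a/z).
\end{equation}
Here $\lambda_az_a^{-1}$ is a square root of $dz_{-a}/dz_a$. Each handle raises the degree by $N$ and lowers $\chi(\mathcal O)$ by $1$, so $\chi(F_\Sigma)=0$.

Write $\sigma_a=\sum_{k\ge1}(u_{a,k}z^{-k}+v_{a,k}z^{k-1})$. Then \eqref{glue} is equivalent to
\begin{equation}\label{Ddef}
u=Dv,\qquad (Dv)_{a,k}=\lambda_a\rho_a^{k-1}A_av_{-a,k}.
\end{equation}
These vectors are indexed by $\Pcal=\{(a,k,i):a\in\Ical,\ k\ge1,\ 1\le i\le N\}$. We usually suppress $i$.

\subsection{Flat Bundles}\label{sec:flat}
A spin bundle on $X$ sews by \eqref{glue}, with $A_a=1$, to a spin bundle $\mathcal K_\Sigma^{1/2}$. Every bundle $\mathcal K_\Sigma^{1/2}\otimes\mathcal W$ with $\mathcal W$ flat has the form $F_\Sigma$, as follows.

Regard $\mathcal W$ as a flat bundle on $X\setminus\{p_a\}$. Choose multivalued flat frames at the punctures, and let $f_a$ be the transition matrix across the handle $a>0$. Write the monodromy of component vectors around $p_a$ as $e^{2\pi iK_a}$. Around $p_{-a}$ we may then take $K_{-a}=-f_a^{-1}K_af_a$. Multiplying component vectors by $z_a^{-K_a}$ makes them single valued, and so extends $\mathcal W$ to a framed bundle on $X$. This has degree zero because $\sum_{a\in\Ical}\Tr K_a=0$. Let $F$ be its product with $\mathcal K_X^{1/2}$. Then $\chi(F)=0$, and $F_\Sigma=\mathcal K_\Sigma^{1/2}\otimes\mathcal W$ for
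\begin{equation}\label{Aflat}
A_a=\rho_a^{-K_a}f_a\qquad(a>0).
\end{equation}
With the monodromy fixed, $F$ does not depend on the $\rho_a$. All other spin structures are included, since they differ from $\mathcal K_\Sigma^{1/2}$ by flat line bundles.

\subsection{The Szeg\H{o} Kernel and the Matrix $T$}
Let $d=\dim H^0(X,F)=\dim H^0(X,F^\vee)$. Arrange bases of these spaces as a row $s=(s_j)$ and a column $\bar s=(\bar s_j)$.

\begin{proposition}\label{prop:S}
There are a finite set $\Qcal\subset X^\circ$ and a meromorphic section $S(x,y)$ of $F\boxtimes F^\vee$ with the following properties. It has a simple pole $I\,dx^{1/2}dy^{1/2}/(x-y)$ on the diagonal. Its other poles lie where $x\in\Qcal$ or $y\in\Qcal$, with polar parts
\[
\sum_j\mathsf e_j(x)\bar s_j(y)\qquad\text{and}\qquad\sum_js_j(x)\bar{\mathsf e}_j(y)
\]
for fixed principal parts $\mathsf e_j,\bar{\mathsf e}_j$. The set $\Qcal$ can avoid any given finite set, and it is empty if $d=0$.
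\end{proposition}
\noindent\textbf{Proof.}
Choose simple principal parts $\mathsf e_1,\ldots,\mathsf e_d$ of $F$ and $\bar{\mathsf e}_1,\ldots,\bar{\mathsf e}_d$ of $F^\vee$ at $2d$ distinct points of $X^\circ$, so that the matrices $\Res(\bar s_i\mathsf e_j)$ and $\Res(\bar{\mathsf e}_is_j)$ are invertible. A generic choice will do. Let $F'$ be the sheaf of meromorphic sections $\sigma$ of $F$ with polar part in the span of the $\mathsf e_j$ and with all $\Res(\bar{\mathsf e}_j\sigma)=0$. Then $\chi(F')=0$.

The residue theorem for $\bar s_i\sigma$ shows that a global section of $F'$ has no poles, and the remaining conditions then force it to vanish. So $F'$ has no cohomology. By the K\"unneth formula, $F'\boxtimes F'^\vee$ has a unique section $S$ with the stated diagonal pole. The residue theorem for $\bar s_i(x)S(x,y)$ and $S(x,y)s_i(y)$ gives the polar parts, after a linear change of the $\mathsf e_j$ and $\bar{\mathsf e}_j$. $\square$

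\medskip
For $x\in\Delta_a$ and $y\in\Delta_b$, define the moment matrix $C$ by
\[
S(x,y)=\Big(\frac{\delta_{ab}I}{x-y}+\sum_{k,l\ge1}C_{ab}(k,l)x^{k-1}y^{l-1}\Big)dx^{1/2}dy^{1/2}.
\]
Let $h_b(x,l)$ be the coefficient of $y^{l-1}$ in $S(x,y)$ at $p_b$, and let $\bar h_a(y,k)$ be the coefficient of $x^{k-1}$ at $p_a$. Their Laurent expansions at $p_a$ and $p_b$ respectively are
\begin{equation}\label{hexp}
\begin{aligned}
h_b(x,l)&=\delta_{ab}x^{-l}I+\textstyle\sum_kC_{ab}(k,l)x^{k-1},\\
\bar h_a(y,k)&=-\delta_{ab}y^{-k}I+\textstyle\sum_lC_{ab}(k,l)y^{l-1}.
\end{aligned}
\end{equation}
Let $U$ and $\bar U$ be the $\Pcal\times d$ and $d\times\Pcal$ matrices of Taylor coefficients of $s$ and $\bar s$ at the $p_a$. Both have rank $d$. On $\C^d\oplus\ell^2(\Pcal)$ we define
\begin{equation}\label{Tdef}
I-T=\begin{bmatrix}0&\bar U\\-DU&I-DC\end{bmatrix},\quad
H(x)=\begin{bmatrix}s(x)&h(x)\end{bmatrix},\quad
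\bar H(y)=\begin{bmatrix}\bar s(y)\\-D\bar h(y)\end{bmatrix}.
\end{equation}
When $d=0$ this is simply $T=DC$.

By Cauchy's inequality, $C_{ab}(k,l)=O(\delta^{k+l})$ for some $\delta<1$. The entries of $U$, $\bar U$, $h(x)$ and $\bar h(y)$ also decay geometrically, locally uniformly for $x,y\in X^\circ\setminus\Qcal$. Hence $\sum_{i,j}|T_{ij}|<\infty$. Such a matrix is of trace class. Its Fredholm determinant $\det(I-T)$ is the limit of the finite truncations, and it vanishes exactly when $I-T$ has a kernel; otherwise $I-T$ is invertible \cite{GGK}.

\begin{proposition}\label{prop:sections}
Let $y_1,\ldots,y_n\in X^\circ\setminus\Qcal$ be distinct, with $n\ge0$, and let $c_j\in\C^N$. The map
\[
w\longmapsto\sigma=\sum_jS(\cdot,y_j)c_j+Hw
\]
is a bijection from the solutions $w\in\C^d\oplus\ell^2(\Pcal)$ of
\begin{equation}\label{lin}
(I-T)w+\sum_j\bar H(y_j)c_j=0
\end{equation}
onto the meromorphic sections of $F_\Sigma$ whose only poles are at most simple ones at the $y_j$, with residues $c_j$.
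\end{proposition}
\noindent\textbf{Proof.}
Write $w=(u_0,u)$ and $v=Uu_0+Cu+\sum_j\bar h(y_j)c_j$. Then \eqref{lin} reads
\begin{equation}\label{lin2}
\bar Uu+\sum_j\bar s(y_j)c_j=0,\qquad u=Dv.
\end{equation}
For a solution we have $v_{a,k}=O(\delta^k)$ for some $\delta<1$, and so $u_{a,k}=O(|\delta\rho_a|^k)$. Therefore $\sigma$ converges outside the discs $|z_a|\le\delta|\rho_a|$. By \eqref{hexp}, its Laurent coefficients on the annuli are $u$ and $v$. The first equation in \eqref{lin2} cancels its poles at $\Qcal$, and the second is \eqref{Ddef}. So $\sigma$ is a section of the required kind. It determines $u$, and then $u_0$.

Conversely, let $\sigma$ be such a section, and let $u$ be its vector of negative Laurent coefficients. Since $\sigma$ is holomorphic near the closed annuli, $u$ decays as above. The residue theorem for $\bar s\sigma$ on $X^\circ$ gives the first equation in \eqref{lin2}. It follows that $\sigma-\sum_jS(\cdot,y_j)c_j-hu$ extends to a holomorphic section $su_0$ on $X$. The second equation now follows from \eqref{Ddef}. $\square$

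\medskip
The cases $n=0$ and $n=1$ give the following extension of the sewing formula of \cite{TZ1}.
\begin{corollary}\label{cor:S}
We have $\ker(I-T)\cong H^0(\Sigma,F_\Sigma)$. If this space is zero, the Szeg\H{o} kernel of $F_\Sigma$ is
\[
S_\Sigma(x,y)=S(x,y)-H(x)(I-T)^{-1}\bar H(y).
\]
\end{corollary}

\section{The Rank $2N$ Fermion VOSA and the Sewing Sum}\label{sec:vosa}
\subsection{Twisted Modules}
Let $V$ be the VOSA generated by a column $\psi^+=(\psi_i^+)$ and a row $\psi^-=(\psi^-_i)$ of weight $\half$ vectors, $1\le i\le N$. The non-zero anticommutators of their modes are
\[
[\psi_i^+(m),\psi_j^-(n)]=\delta_{ij}\delta_{m,-n-1}.
\]
Thus $V$ is the exterior algebra on the $\psi_i^\pm(-k)$ with $k\ge1$, and $\GL_N(\C)$ acts by automorphisms.

For an $N\times N$ matrix $K$, the twisted module $V_K$ is the space $V$ with generating fields
\[
z^KY(\psi^+,z),\qquad Y(\psi^-,z)z^{-K}.
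\]
This is Li's construction \cite{Li} when $K$ is semisimple. Otherwise the fields contain logarithms. The vacuum of $V_K$ has weight $\half\Tr K^2$, and $\psi^\pm(-k)$ raises the weight by $k-\half\pm K$. The powers $z^{\pm K}$ are exactly those removed by the frames of Section~\ref{sec:flat}. So inserting $V_{K_a}$ at $p_a$ in the flat frame is the same as inserting $V$ in the frame of $F$.

\subsection{The Sum over States}
Let $\Vcal$ be the graded tensor product of copies of $V$ indexed by $\Ical$, and let $Y_a$ denote the vertex operators of the copy $a$. Write $\xi_{a,k}$ and $\eta_{a,k}$ for $\psi^+(-k)$ and $\psi^-(-k)$ in that copy. Then $\Vcal$ is the exterior algebra on the $\xi_j,\eta_j$ with $j\in\Pcal$, and
\begin{equation}\label{fields}
\begin{aligned}
Y_a(\psi^+,z)&=\textstyle\sum_{k\ge1}\big(z^{k-1}\xi_{a,k}+z^{-k}\,\partial/\partial\eta_{a,k}\big),\\
Y_a(\psi^-,z)&=\textstyle\sum_{k\ge1}\big(z^{k-1}\eta_{a,k}+z^{-k}\,\partial/\partial\xi_{a,k}\big).
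\end{aligned}
\end{equation}
Define the formal sum
\begin{equation}\label{Xi}
\Xi=\exp(\eta D\xi)=\sum_{\bm}\Xi_{\bm},\qquad
\Xi_{\bm}=\prod_{j\in\bm}\big(-(D\xi)_j\,\eta_j\big),
\end{equation}
where $\bm$ runs over the finite subsets of $\Pcal$. Differentiating the exponential gives
\begin{equation}\label{Xiglue}
\begin{aligned}
Y_a(\psi^+,z)\,\Xi&=\lambda_az^{-1}A_aY_{-a}(\psi^+,\rho_a/z)\,\Xi,\\
Y_a(\psi^-,z)\,\Xi&=\lambda_az^{-1}Y_{-a}(\psi^-,\rho_a/z)A_a^{-1}\,\Xi.
\end{aligned}
\end{equation}
These relations determine $\Xi$ up to a scalar. For $A_a=I$ they express invariance under $z\mapsto\rho_a/z$. Thus \eqref{Xi} is the usual sum over a Fock basis and its Li--Zamolodchikov dual, with the automorphism $A_a$ inserted on each handle. For $A_a$ as in \eqref{Aflat}, the sum $\prod_{a>0}\rho_a^{\half\Tr K_a^2}\,\Xi$ carries the weights of the twisted modules $V_{K_a}$, with $f_a$ inserted.

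\section{Correlation Functions on the Base Surface}\label{sec:base}
On a surface of arbitrary genus, correlation functions are characterized by Ward identities, as in \cite{KNTY,AU}.
\begin{definition}
A correlation functional for $F$ is a linear form $\Phi$ on $\Vcal$ with the following property. For each $v\in\Vcal$, the series $\Phi(Y_a(\psi^+,z_a)v)$, $a\in\Ical$, are the Laurent expansions of one meromorphic section of $F$ with poles only at the $p_a$. The same holds for $\psi^-$ and $F^\vee$.
\end{definition}

To construct one, we adjoin to $\Vcal$ odd symbols $\zeta_1^\pm,\ldots,\zeta_d^\pm$, together with symbols for the components of $\psi^+(x)$ and $\psi^-(y)$ at points $x,y\in X$. We contract them by the table
\begin{equation}\label{table}
\begin{array}{c|ccc}
&\psi^-(y)&\zeta^-&\eta\\\hline
\psi^+(x)&S(x,y)&s(x)&h(x)\\
\zeta^+&\bar s(y)&0&\bar U\\
\xi&\bar h(y)&U&C
\end{array}
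\end{equation}
For row symbols $\pi_i$ and column symbols $\pi_i'$, let $\langle\pi_1\pi'_1\cdots\pi_n\pi'_n\rangle$ be the determinant of the matrix of contractions. Extend this by antisymmetry, and by zero when the numbers of row and column symbols differ. Put
\[
\Phi(v)=\langle\zeta_1^+\zeta_1^-\cdots\zeta_d^+\zeta_d^-\,v\rangle .
\]

\begin{proposition}\label{prop:Phi}
\begin{enumerate}[(i)]
\item Let $v$ be a product of elements of $\Vcal$ and insertions $\psi^+(x_i),\psi^-(y_j)$. Then $\Phi(\psi^+(x)v)$ is a meromorphic section of $F$ in $x$, with poles only at the $p_a$ and the $y_j$. Its expansion at $p_a$ is $\Phi(Y_a(\psi^+,x)v)$. The analogous statement holds for $\psi^-$.
\item The restriction of $\Phi$ to $\Vcal$ is a non-zero correlation functional, and every correlation functional is a multiple of it.
\end{enumerate}
\end{proposition}
The proof is in Appendix~\ref{app:Phi}. By (i), the values with insertions are determined by the restriction to $\Vcal$. So the choice of $\Qcal$ can affect $\Phi$ only by a constant. For a twice punctured torus with $N=1$ and $d=0$, $\Phi$ is the normalized intertwiner trace computed in \cite[Propositions 4.4 and 4.5]{TZ3}.

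\section{Twisted Partition and $n$-Point Functions at Any Genus}\label{sec:main}
Let $x_i,y_j\in X^\circ$ with $x_i\ne y_j$. In local frames, choose one component of each $\psi^+(x_i)$ and each $\psi^-(y_j)$. We define the generating form and the partition function of $\Sigma$ by
\begin{equation}\label{Gdef}
G_n=\sum_{\bm}\Phi\big(\psi^+(x_1)\psi^-(y_1)\cdots\psi^+(x_n)\psi^-(y_n)\,\Xi_{\bm}\big),\qquad Z=G_0 .
\end{equation}
For a flat bundle, the continuous orbifold partition function is
\[
Z_{\mathcal W}=\prod_{a>0}\rho_a^{\half\Tr K_a^2}\cdot Z,
\]
with $A_a$ given by \eqref{Aflat}.

\subsection{The Partition Function}
\begin{theorem}\label{thm:Z}
For every $X$ and $F$ as in Section~\ref{sec:geom}, the sum $Z$ converges absolutely and locally uniformly for $|\lambda_a|<1$ and $A_a\in\GL_N(\C)$, and
\[
Z=\det(I-T).
\]
When all $\lambda_a\neq0$, it vanishes if and only if $H^0(\Sigma,F_\Sigma)\ne0$.

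In particular, for every flat $\GL_N(\C)$ bundle $\mathcal W$, the function $Z_{\mathcal W}$ is holomorphic in the variables $\log\rho_a$ throughout the sewing domain. It vanishes exactly where $\mathcal K_\Sigma^{1/2}\otimes\mathcal W$ has a non-zero holomorphic section.
\end{theorem}

We deduce this from a formula for all $G_n$. Let $S$, $H$ and $\bar H$ now denote the matrices formed from the chosen components of $S(x_i,y_j)$, $H(x_i)$ and $\bar H(y_j)$. We take $\Qcal$ disjoint from these points.

\begin{proposition}\label{prop:G}
The sum $G_n$ converges absolutely and locally uniformly in $\lambda_a,A_a,x_i,y_j$, and
\begin{equation}\label{big}
G_n=\det\begin{bmatrix}S&H\\ \bar H&I-T\end{bmatrix}.
\end{equation}
\end{proposition}
\noindent\textbf{Proof.}
Let
\[
M=\begin{bmatrix}S&s&h\\ \bar s&0&\bar U\\ -D\bar h&-DU&-DC\end{bmatrix}.
\]
By \eqref{table} and \eqref{Xi}, the term $\bm$ in \eqref{Gdef} is the principal minor $M_{\bm}$ on the first $n+d$ indices together with $\bm$. Let $m_j$ be the $\ell^1$ norm of row $j$ of $M$. The estimates following \eqref{Tdef} give $\sum_jm_j<\infty$, locally uniformly. A minor is bounded by the product of the $\ell^1$ norms of its rows, so
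\[
\sum_{\bm}|M_{\bm}|\le\prod_{j\notin\Pcal}m_j\prod_{j\in\Pcal}(1+m_j)<\infty .
\]
The matrix in \eqref{big} is $M$ with the identity added to its $\Pcal\times\Pcal$ block. Truncate $\Pcal$ to a finite set $\Pcal_0$. By multilinearity in the rows, the truncated determinant is $\sum_{\bm\subset\Pcal_0}M_{\bm}$. Now let $\Pcal_0$ increase to $\Pcal$. $\square$

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:Z}.}
Take $n=0$ in Proposition~\ref{prop:G} and apply Corollary~\ref{cor:S}. The statement for flat bundles follows from Section~\ref{sec:flat}. $\square$

\begin{remark}\rm
Let $X$ be a torus, with $r=N=1$, $d=0$, $p_1=w$, $p_{-1}=0$, $K_1=\kappa$ and $f_1=e^{-2\pi i\beta_2}$. In the notation of \cite{TZ3}, $S$ is then $S_\kappa$, and the entries of $D$ are $\xi\theta_2^{-1}\rho^{k+\kappa-1/2}$ and $-\xi\theta_2\rho^{k-\kappa-1/2}$. So $T$ is diagonally conjugate to the matrix used there. Scaling $\Phi$ by the torus two-point function recovers \cite[Theorem 5.1]{TZ3}.
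\end{remark}

\subsection{The Generating Form}
\begin{theorem}\label{thm:G}
Let all $\lambda_a\ne0$.
\begin{enumerate}[(i)]
\item If $Z\ne0$, then $G_n=Z\det\big(S_\Sigma(x_i,y_j)\big)$ for all $n$.
\item In all cases, $\dim H^0(\Sigma,F_\Sigma)$ is the least $n$ such that $G_n\not\equiv0$ for some choice of components.
\end{enumerate}
\end{theorem}
\noindent\textbf{Proof.}
For (i), take the Schur complement of $I-T$ in \eqref{big} and use Corollary~\ref{cor:S}.

For (ii), let the $y_j$ be distinct. By Proposition~\ref{prop:sections}, the matrix in \eqref{big} has a kernel exactly when $F_\Sigma$ has a non-zero meromorphic section $\sigma$ such that:
\begin{itemize}
\item its poles are at most simple and lie at the $y_j$, with residues along the chosen frame vectors;
\item its chosen component vanishes at each $x_i$.
\end{itemize}
Let $d'=\dim H^0(\Sigma,F_\Sigma)$. If $n<d'$, some holomorphic section satisfies these $n$ linear conditions, so $G_n\equiv0$.

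Let $n=d'$. Since $\chi(F_\Sigma)=0$, we also have $\dim H^0(\Sigma,F_\Sigma^\vee)=n$. Choose the points and components so that evaluation at the $y_j$ is an isomorphism from $H^0(\Sigma,F_\Sigma^\vee)$ to $\C^n$, and evaluation at the $x_i$ is an isomorphism from $H^0(\Sigma,F_\Sigma)$ to $\C^n$. The residue theorem then forces $\sigma$ to be holomorphic, and so $\sigma=0$. Thus $G_n\neq0$. $\square$

\subsection{Bosonization}
From now on $N=1$ and $X$ is connected of genus $g_0$, so $\Sigma$ has genus $g=g_0+r$. For $\alpha,\beta\in\C^g$ we write
\[
\vartheta\ch\alpha\beta(z|\Omega)=\sum_{\mu\in\Z^g+\alpha}e^{i\pi\mu.\Omega.\mu+\mu.(z+2\pi i\beta)}.
\]
We split vectors as $\mu=(\mu',\mu'')\in\C^{g_0}\oplus\C^r$ and set $\mu''_{-a}=-\mu''_a$.

Cut $X$ along canonical cycles $\mathfrak a_i',\mathfrak b_i'\subset X^\circ$. In the resulting polygon choose disjoint arcs $\gamma_a$, $a>0$, running through $X^\circ$ from $z_{-a}=1$ to $z_a=1$. Let $\mathfrak a''_a$ be the circle $|z_a|=1$. Fix $\log\rho_a$, and let $\mathfrak b''_a$ be $\gamma_a$ followed by the path $z_a=\rho_a^t$, $0\le t\le1$. Together these cycles form a canonical basis for $\Sigma$. Let $\Omega$ be its period matrix.

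On $X$, let $\nu_i$ be the holomorphic differentials with $\oint_{\mathfrak a_i'}\nu_j=2\pi i\delta_{ij}$. Let $\tau$ be the period matrix and $E(x,y)\sim x-y$ the prime form. We evaluate $E$ in the coordinates $z_a$, and take all Abelian integrals inside the polygon. Put
\[
\omega_\mu=\sum_i\mu'_i\nu_i+\sum_{a>0}\mu''_a\,d\log\frac{E(x,p_a)}{E(x,p_{-a})},\qquad
\Acal(\mu'')=\sum_{a>0}\mu''_a\int_{p_{-a}}^{p_a}\nu .
\]
Define $t(\mu)$ and $B$ by the expansions at $p_a$ and at $(p_a,p_b)$:
\begin{align*}
\omega_\mu&=\Big(\frac{\mu''_a}{z}+\sum_{k\ge1}t_{a,k}(\mu)z^{k-1}\Big)dz,\\
d_xd_y\log E&=\Big(\frac{\delta_{ab}}{(x-y)^2}+\sum_{k,l\ge1}B_{ab}(k,l)x^{k-1}y^{l-1}\Big)dx\,dy .
\end{align*}
We also set
\[
\Lambda_{ab}(k,l)=-\delta_{a,-b}\,\delta_{kl}\,\rho_a^k/k,\qquad R=\Lambda B .
\]

Let $\varphi$ be a primitive of $\omega_\mu$ along $\gamma_a$. Then $\varphi_{\pm a}=\varphi-\mu''_{\pm a}\log z_{\pm a}$, with $\log1=0$, is holomorphic on $\Delta_{\pm a}$. Define the matrix $\Omega^0$ by
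\begin{equation}\label{Om0}
2\pi i(\Omega^0\mu)'_i=\oint_{\mathfrak b'_i}\omega_\mu,\qquad
2\pi i(\Omega^0\mu)''_a=\mu''_a\log\rho_a+\varphi_a(0)-\varphi_{-a}(0).
\end{equation}
Its first diagonal block is $\tau$, and its mixed entries are $\frac1{2\pi i}\int_{p_{-a}}^{p_a}\nu_i$. In the last block, for $a\ne b$,
\begin{equation}\label{cross}
e^{2\pi i\Omega^0_{ab}}=\frac{E(p_a,p_b)E(p_{-a},p_{-b})}{E(p_a,p_{-b})E(p_{-a},p_b)},\qquad
e^{2\pi i\Omega^0_{aa}}=\frac{-\rho_a}{E(p_a,p_{-a})^2}.
\end{equation}
We fix the sign of $\lambda_a$ by $\lambda_a=E(p_a,p_{-a})e^{i\pi\Omega^0_{aa}}$.

The next formula is of the type found by Yamada \cite{Y}; see also \cite{MT2,HN,T}. A proof in the form we need is given in Appendix~\ref{app:period}.
\begin{proposition}\label{prop:period}
The determinant $\det(I-R)$ is holomorphic and non-zero for $|\rho_a|<1$. The matrix $\Omega^0$ is symmetric, and
\[
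2\pi i\,\mu.\Omega.\mu=2\pi i\,\mu.\Omega^0.\mu+t(\mu)^T(I-R)^{-1}\Lambda\,t(\mu).
\]
\end{proposition}
We take the square root of $\det(I-R)$ that equals $1$ at $\rho=0$.

Now fix $\alpha,\beta\in\C^g$, put $\kappa=\alpha''$, and let $\varphi$ be a primitive of $\omega_{(0,\kappa)}$. Define
\begin{equation}\label{W}
W_n=\vartheta\ch{\alpha'}{\beta'}\Big(\Acal(\kappa)+\sum_i\int_{y_i}^{x_i}\nu\,\Big|\,\tau\Big)
\frac{\prod_{i<j}E(x_i,x_j)E(y_j,y_i)}{\prod_{i,j}E(x_i,y_j)}\prod_ie^{\varphi(x_i)-\varphi(y_i)} .
\end{equation}
In each $x_i$ this is a half-differential with multipliers $e^{2\pi i\alpha_j'}$ and $e^{-2\pi i\beta_j'}$ relative to the spin structure of characteristic zero, and with exponent $K_a=\kappa_a$ at $p_a$. Let $F$ be the associated framed line bundle. Passing to its frame on $\Delta_a$ replaces $\varphi$ by $\varphi_a$. We sew with
\[
A_a=e^{-2\pi i\beta''_a}\rho_a^{-\kappa_a}\qquad(a>0).
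\]

If $W_0\ne0$, then $d=0$ and $S=W_1/W_0$. Fay's identity \cite[Corollary 2.19]{F} states that $W_n=W_0\det S(x_i,y_j)$. Hence the values of $\widehat\Phi=W_0\Phi$ are iterated Laurent coefficients of the $W_n$, and they are entire in $\alpha,\beta$. Where $W_0=0$ we define $\widehat\Phi$ by these same coefficients. It is still a correlation functional, by continuity. It is non-zero because $W_n\not\equiv0$ for $n\ge g_0$, by Jacobi inversion. So $\widehat\Phi$ is always a non-zero multiple of $\Phi$, and Theorems~\ref{thm:Z} and \ref{thm:G} apply to it.

We normalize the twisted partition function as
\[
\Zcal\ch\alpha\beta=e^{i\pi\kappa.\Omega^0.\kappa+2\pi i\kappa.\beta''}\sum_{\bm}\widehat\Phi(\Xi_{\bm}),
\]
where $\kappa$ stands for $(0,\kappa)$ in the quadratic form. The prefactor contains $\prod_{a>0}\rho_a^{\kappa_a^2/2}$. For $g_0=r=1$, $\Zcal$ is the partition function of \cite{TZ3} multiplied by the Dedekind eta function.

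\begin{theorem}\label{thm:triple}
For all $g_0\ge0$, $r\ge1$, $\alpha,\beta\in\C^g$ and $0<|\rho_a|<1$,
\begin{equation}\label{bos}
\Zcal\ch\alpha\beta=\vartheta\ch\alpha\beta(0|\Omega)\,\det(I-R)^{-1/2}.
\end{equation}
In particular, whenever $\vartheta\ch{\alpha'}{\beta'}(\Acal(\kappa)|\tau)\ne0$,
\begin{equation}\label{triple}
\vartheta\ch\alpha\beta(0|\Omega)=e^{i\pi\kappa.\Omega^0.\kappa+2\pi i\kappa.\beta''}\,
\vartheta\ch{\alpha'}{\beta'}(\Acal(\kappa)|\tau)\,\det(I-T)\,\det(I-R)^{1/2}.
\end{equation}
\end{theorem}
\noindent\textbf{Proof.}
Let $J=\psi^+(-1)\psi^-$ be the Heisenberg vector. Write $J_a(k)$ for its modes in the copy $a$, and put $J_{a,k}=J_a(-k)$. By the boson--fermion correspondence \cite{K}, each charge sector of $\Vcal$ is a polynomial ring in the $J_{a,k}$, $k\geq1$, acting on a lowest weight vector. On it, $J_a(k)$ acts as $k\,\partial/\partial J_{a,k}$.

\smallskip
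\emph{Step 1: the sewing sum.} For $k\ne0$ we have $J(k)=\sum_n\psi^+(n)\psi^-(k-n-1)$. Applying both relations \eqref{Xiglue} gives $J_a(k)\Xi=-\rho_a^kJ_{-a}(-k)\Xi$. Only charges $j=(j_a)$ with $j_{-a}=-j_a$ occur in $\Xi$. Therefore
\begin{equation}\label{Xibos}
\Xi=e^{\half J^T\Lambda J}\sum_{j\in\Z^r}v_j,\qquad
v_j=\prod_{a\in\Ical,\ j_a>0}\ \prod_{k=1}^{j_a}\lambda_a\rho_a^{k-1}A_a^{-1}\xi_{a,k}\,\eta_{-a,k},
\end{equation}
where the lowest weight term $v_j$ is read off from \eqref{Xi}.

\smallskip
\emph{Step 2: the functional in one sector.} For signs $\varepsilon_i$, the correspondence gives
\[
Y(\psi^{\varepsilon_1},z_1)\cdots Y(\psi^{\varepsilon_n},z_n)\mathbf 1
=\prod_{i<l}(z_i-z_l)^{\varepsilon_i\varepsilon_l}
\exp\Big(\sum_{k\ge1}J(-k)\sum_i\frac{\varepsilon_iz_i^k}{k}\Big)e^{\sum\varepsilon_i}.
\]
Place the points of \eqref{W} in the discs, with total charge $j_a$ in $\Delta_a$. Put $\varpi_{a,k}=\sum_{z_i\in\Delta_a}\varepsilon_iz_i^k/k$. We divide \eqref{W} by the factors $(z_i-z_l)^{\varepsilon_i\varepsilon_l}$ within each disc and expand the logarithm of what remains, one theta summand at a time.

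The prime forms contribute $\varpi.t(0,j)+\half\varpi^TB\varpi$ to the exponent. The factors $e^{\pm\varphi_a}$ contribute $\varpi.t(0,\kappa)$, and the summand $\mu'$ contributes $\varpi.t(\mu',0)$. With $\mu=(\mu',\kappa+j)$ we obtain
\begin{equation}\label{gauss}
\widehat\Phi\big(e^{\varpi.J}v_j\big)=c_j\sum_{\mu'\in\Z^{g_0}+\alpha'}
e^{i\pi\mu'.\tau.\mu'+\mu'.(2\pi i\beta'+\Acal(\kappa+j))}\;e^{\varpi.t(\mu)+\half\varpi^TB\varpi}
\end{equation}
for a constant $c_j$ independent of $\beta'$. Arbitrarily many points may be used, and power sums are algebraically independent. So \eqref{gauss} is an identity of formal series in $\varpi$.

\smallskip
\emph{Step 3: the constant.} Set $\varpi=0$. For each $a$ with $j_a>0$, take $j_a$ points $x_{a,k}\in\Delta_a$ and $j_a$ points $y_{a,k}\in\Delta_{-a}$. Then $\widehat\Phi(\prod\xi_{a,k}\eta_{-a,k})$ is the coefficient of $\prod(x_{a,k}y_{a,k})^{k-1}$ in \eqref{W}.

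This coefficient has the lowest possible degree. The two Vandermonde products for $a$ contribute $(-1)^{j_a(j_a-1)/2}$, and all other factors are evaluated at the $p_a$. The sign combines with the scalars in $v_j$ to give $\lambda_a^{j_a^2}A_a^{-j_a}$. Using \eqref{cross}, and then \eqref{Om0}, we find
\begin{align*}
c_j&=\prod_{a>0}\Big(\frac{\lambda_a}{E(p_a,p_{-a})}\Big)^{j_a^2}
\big(A_a^{-1}e^{\varphi_a(0)-\varphi_{-a}(0)}\big)^{j_a}\prod_{0<a<b}e^{2\pi i\Omega^0_{ab}j_aj_b}\\
&=e^{i\pi j.\Omega^0.j+2\pi ij.\Omega^0.\kappa+2\pi ij.\beta''}.
\end{align*}
After multiplication by the prefactor in $\Zcal$, the coefficient of the Gaussian in \eqref{gauss} becomes $e^{i\pi\mu.\Omega^0.\mu+2\pi i\mu.\beta}$.

\smallskip
\emph{Step 4: summation.} We use the Gaussian identity of formal series in $\rho$,
\[
e^{\half\partial_\varpi^T\Lambda\partial_\varpi}\,e^{\varpi.t+\half\varpi^TB\varpi}\Big|_{\varpi=0}
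=\det(I-\Lambda B)^{-1/2}\,e^{\half t^T(I-\Lambda B)^{-1}\Lambda t}.
\]
With \eqref{Xibos} and \eqref{gauss} it gives
\[
\Zcal\ch\alpha\beta=\det(I-R)^{-1/2}\sum_{\mu\in\Z^g+\alpha}
e^{i\pi\mu.\Omega^0.\mu+2\pi i\mu.\beta+\half t(\mu)^T(I-R)^{-1}\Lambda t(\mu)} .
\]
After removal of the prefactor, this is an identity of power series in the $\lambda_a$ with the $A_a$ held fixed.

The left side converges by Theorem~\ref{thm:Z}. On the right, the last term of the exponent is $O(|\rho||\mu|^2)$, the matrix $\operatorname{Im}\tau$ is positive definite, and the sector $j$ carries the factor $\prod_{a>0}\lambda_a^{j_a^2}$. So the right side converges uniformly for small $\lambda$, and the identity holds there as one of functions. By Proposition~\ref{prop:period} it is \eqref{bos}. Both sides are holomorphic in the $\log\rho_a$ for $|\rho_a|<1$, so \eqref{bos} holds throughout. Finally, \eqref{triple} follows from Theorem~\ref{thm:Z}. $\square$

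\medskip
For the sphere sewn at $0$ and $\infty$ with multiplier $q$ and $\kappa=0$, the eigenvalues of $T$ are $-q^{k-1/2}e^{\pm2\pi i\beta}$. Those of $R$ are $q^k$, each twice. Then \eqref{triple} is Jacobi's identity. For $g_0=r=1$ it is \cite[Theorem 5.9]{TZ3}, now valid for all complex $\kappa$.

\begin{remark}\rm
The non-vanishing of $\det(I-T)$ stated in \cite[Theorem 2.1(ii)]{TZ3} needs the proviso $\vartheta\ch\alpha\beta(0|\Omega)\ne0$, which is also the condition for the genus two Szeg\H{o} kernel to exist. Zeros occur on every sewn surface. Indeed, $(\alpha,\beta)\mapsto\Omega\alpha+\beta$ identifies $\R^4$ with $\C^2$. No open piece of the theta divisor lies in a real hyperplane, since the real part of a non-zero holomorphic differential cannot vanish on an open set. The characteristics excluded in \cite{TZ3}, and those with $W_0=0$, lie in countably many real hyperplanes. At the other points of the theta divisor, \eqref{triple} gives $\det(I-T)=0$.
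\end{remark}

\subsection{Modular Invariance}
Suppose the same surface is obtained from two sewing schemes with connected bases, possibly of different genera. Mark the data of the second scheme with tildes. The two homology bases are related by an element $\left[\begin{smallmatrix}\mathsf a&\mathsf b\\ \mathsf c&\mathsf d\end{smallmatrix}\right]$ of $\Sp(2g,\Z)$, so that $\widetilde\Omega=(\mathsf a\Omega+\mathsf b)(\mathsf c\Omega+\mathsf d)^{-1}$. Put
\[
\tilde\alpha=\mathsf d\alpha-\mathsf c\beta+\tfrac12\diag(\mathsf c\mathsf d^T),\qquad
\tilde\beta=-\mathsf b\alpha+\mathsf a\beta+\tfrac12\diag(\mathsf a\mathsf b^T).
\]
The theta transformation formula \cite{I} states that
\[
\vartheta\ch{\tilde\alpha}{\tilde\beta}(0|\widetilde\Omega)=\epsilon\,\det(\mathsf c\Omega+\mathsf d)^{1/2}\,\vartheta\ch\alpha\beta(0|\Omega),
\]
where the multiplier $\epsilon$ depends only on the symplectic matrix, the branch of the square root, and $\alpha,\beta$. Theorem~\ref{thm:triple} now gives the following.

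\begin{corollary}\label{cor:mod}
For any two such schemes and all $\alpha,\beta\in\C^g$,
\[
\widetilde\Zcal\ch{\tilde\alpha}{\tilde\beta}\,\det(I-\widetilde R)^{1/2}
=\epsilon\,\det(\mathsf c\Omega+\mathsf d)^{1/2}\,\Zcal\ch\alpha\beta\,\det(I-R)^{1/2}.
\]
\end{corollary}
The symplectic matrix is not required to preserve the sewing cycles. For general $N$, Theorem~\ref{thm:G} shows that $G_n/Z$ depends only on $\Sigma$ and $F_\Sigma$. It is therefore independent of both the sewing scheme and the marking.

\section{Appendix}
\subsection{Proof of Proposition~\ref{prop:Phi}}\label{app:Phi}
(i) The variable $x$ occurs in just one row of the determinant $\Phi(\psi^+(x)v)$. By Proposition~\ref{prop:S}, the polar part of this row at $\Qcal$ is a combination of the rows of the $\zeta_j^+$. So the determinant has no pole there.

By \eqref{hexp}, the expansion of this row at $p_a$ is $\sum_kx^{k-1}$ times the row of $\xi_{a,k}$, plus an entry $x^{-l}$ in the column of each $\eta_{a,l}$. Expanding the determinant along it gives $\Phi(Y_a(\psi^+,x)v)$, by \eqref{fields}. The argument for $\psi^-$ uses columns. The minus sign in \eqref{hexp} is cancelled by moving $\psi^-(y)$ past $\xi_{a,k}$.

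(ii) By (i), $\Phi$ is a correlation functional. Choose $d$ of the $\xi_j$ and $d$ of the $\eta_j$ for which the corresponding minors of $U$ and $\bar U$ are non-zero. The value of $\Phi$ on their product is, up to sign, the product of these minors. Thus $\Phi\ne0$.

Let $\Phi'$ be any correlation functional. Let $\sigma$ be a meromorphic section of $F$ with poles only at the $p_a$, and with negative and non-negative Laurent coefficients $u$ and $u^+$. The residue theorem gives
\begin{equation}\label{ward}
\Phi'\big((\eta.u+u^+.\partial/\partial\xi)\,v\big)=0\qquad(v\in\Vcal).
\end{equation}
Every finitely supported $u$ with $\bar Uu=0$ occurs, with $\sigma=hu$. So \eqref{ward} trades a factor $\eta.u$ for terms of lower degree. Sections of $F^\vee$ do the same for the factors $\bar u.\xi$ with $\bar uU=0$.

These factors span subspaces of codimension $d$ in the spans of the $\eta_j$ and of the $\xi_j$. By induction on the degree, $\Phi'$ is determined by its restriction to the exterior algebra on $2d$ complementary generators. For holomorphic sections of $F$ and $F^\vee$, the operators in \eqref{ward} and its counterpart span the derivatives with respect to these $2d$ generators. Hence $\Phi'$ vanishes on every monomial in them except the top one, and so it is unique up to a scalar. $\square$

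\subsection{Proof of Proposition~\ref{prop:period}}\label{app:period}
Let $\chi_{b,l}(x)$ be the coefficient of $y^{l-1}dy$ at $p_b$ in $d_xd_y\log E(x,y)$. It has zero $\mathfrak a'$-periods, and its expansion at $p_a$ is
\[
\Big(\delta_{ab}\,l\,z^{-l-1}+\sum_kB_{ab}(k,l)z^{k-1}\Big)dz .
\]
Comparing Laurent coefficients on the annuli, we see that $\omega_\mu+\chi u$ descends to $\Sigma$ exactly when
\[
u=\Lambda\big(t(\mu)+Bu\big).
\]
The entries of $B$ decay geometrically. As in Proposition~\ref{prop:sections}, the $\ell^2$ solutions $u$ therefore correspond bijectively to the holomorphic differentials on $\Sigma$ with $\mathfrak a$-periods $2\pi i\mu$. Here a holomorphic differential on $X$ with zero $\mathfrak a'$-periods vanishes, so no zero modes arise.

There is exactly one such differential on $\Sigma$. Hence $I-R$ is invertible, and $u=(I-R)^{-1}\Lambda t(\mu)$. If some $\rho_a$ vanish, the corresponding rows of $R$ vanish, and the same argument applies with only the other handles sewn. Thus $\det(I-R)\ne0$ on the whole polydisc. It is holomorphic because the entries of $R$ are locally uniformly summable.

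Take a primitive of $\omega_\mu+\chi u$ along $\gamma_a$. On the two annuli it has the form
\[
\mathsf k_{\pm a}+\mu''_{\pm a}\log z+P_{\pm a}(z),
\]
where $\mathsf k_{\pm a}$ are constants and $P_{\pm a}$ are Laurent series without constant term. Sewing gives $P_a(z)=P_{-a}(\rho_a/z)$. The $P$ terms therefore cancel between the two parts of $\mathfrak b_a''$, and the period is
\[
\mu''_a\log\rho_a+\mathsf k_a-\mathsf k_{-a}.
\]

The contribution of $\omega_\mu$ is given by \eqref{Om0}. A primitive of $\chi_{b,l}$ is the coefficient of $y^{l-1}dy$ in $d_y\log E(x,y)$. So the contribution of $\chi_{b,l}$ to $\mathsf k_a-\mathsf k_{-a}$ is the coefficient of $y^{l-1}dy$ in $d_y\log\big(E(p_a,y)/E(p_{-a},y)\big)$. This includes the case $b=\pm a$, since the singular term $-x^{-l}$ has no constant part. Similarly, the $\mathfrak b'_i$-period of $\chi_{b,l}$ is the coefficient of $y^{l-1}dy$ in $\nu_i(y)$. Hence, for all $\hat\mu\in\C^g$,
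\[
2\pi i\,\hat\mu.\Omega.\mu=2\pi i\,\hat\mu.\Omega^0.\mu+t(\hat\mu)^T(I-R)^{-1}\Lambda\,t(\mu).
\]
Both $\Omega$ and $(I-\Lambda B)^{-1}\Lambda$ are symmetric, and so $\Omega^0$ is symmetric too. $\square$

\end{document}
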